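\documentclass[12pt,twoside]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\U}{\mathrm U}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\GL}{\mathrm{GL}_1}
\newcommand{\gl}{\mathrm{gl}_1}
\newcommand{\cU}{\mathcal U}
\newcommand{\pt}{\mathrm{pt}}
\renewcommand{\tilde}{\widetilde}
\numberwithin{equation}{section}

\begin{document}

\title{Integral T-duality for compact Lie groups}
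\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct non-Abelian topological T-duality in integral twisted $K$-theory, over bases of any dimension, and determine the structure groups for which it exists. Two compact connected Lie groups admit a universal T-duality in complex $K$-theory if and only if they have the same rank and torsion-free fundamental groups. In real $K$-theory they must be products of groups $\SU(2n+1)$, so that there T-duality exists for $\SU(3)$ but not for tori. In periodic complex cobordism their cohomology must be torsion-free. We also prove that the fiber component of the flux determines all $K$-theoretic characteristic classes of the dual bundle. Our construction lifts Cavalcanti's T-duality of frame bundles to $K$-theory, after corrections of higher degree which we show to be unavoidable.
\end{abstract}

\noindent
MSC classification 2020: 19L50, 55R35, 57T10, 81T30.\\
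Subject classification: Algebraic Topology, Differential Topology.

\tableofcontents

\section{Introduction}

T-duality entered string theory as an equivalence between backgrounds with an Abelian group of symmetries \cite{Bus}. Its topological content was isolated in \cite{BEM04,BS,BRS} and is governed by one universal class,
\begin{equation}\label{eq:abelian}
\textstyle\sum_i c_i\cup\hat c_i\in H^4(BT\wedge B\hat T;\Z),
\end{equation}
where $T$ and $\hat T$ are dual tori. Whenever this class vanishes on a pair of torus bundles, the bundles carry fluxes for which their twisted $K$-theories agree, torsion included. In particular, any torus bundle can be traded for a flux on a trivial bundle.

The search for a non-Abelian version of this theory led Bouwknegt, Evslin and Mathai to spherical T-duality for $\SU(2)$-bundles \cite{BEM15}. It was extended to other sphere bundles in \cite{LSW,CHU}, and then by Cavalcanti \cite{Cav} to transgressive fibrations, which include principal $\U(n)$-bundles. The integral theory has lagged behind. For sphere bundles, isomorphisms of integral twisted $K$-theory were obtained when the dimension of the base exceeds that of the fiber by one \cite{BEM18,MMS}. The isomorphisms of \cite{LSW,CHU} hold over any base, but for fluxes of degree greater than three the cohomology theories involved are rational. For transgressive fibrations, \cite{Cav} works in de Rham cohomology and leaves $K$-theory open.

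In this paper we construct the integral theory and find the groups for which it exists. We allow all twists of a cohomology theory $R$, that is, all maps to $B\GL R$, and we replace \eqref{eq:abelian} by a map
\[W\colon BG\wedge B\hat G\to B^2\GL R,\]
which we call a \emph{level} (Definition \ref{def:level}). A nondegenerate level produces T-dual pairs over every base, just as \eqref{eq:abelian} does (Theorem \ref{theo:pairs}). When one exists we say that $G$ and $\hat G$ are \emph{T-dual over $R$}. Our main result (Theorem \ref{theo:main}) is that two compact connected Lie groups are T-dual
\begin{itemize}
\item over complex $K$-theory if and only if they have the same rank and torsion-free fundamental groups;
\item over real $K$-theory if and only if they have the same rank and both are products of groups $\SU(2n+1)$;
\item over periodic complex cobordism if and only if they have the same rank and torsion-free integral cohomology.
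\end{itemize}
Thus every simply connected group, $E_8$ included, has a T-duality in complex $K$-theory. The failure for the remaining groups does not depend on our use of levels. If $\pi_1(G)$ has torsion, some $G$-bundle over a closed manifold cannot be traded for a flux on any trivial bundle with connected fiber (Proposition \ref{prop:nogo}).

The existence theorem behind this classification (Theorem \ref{theo:existence}) realises every quadratic kernel and also covers partial frame bundles. We further show that the duality exchanges flux and topology: the fiber component of the flux determines every characteristic class of the dual bundle in $R$-cohomology (Theorem \ref{theo:exchange}). Finally, a flux of a single degree, as envisaged in \cite[Section 4.3]{Cav}, can come from a nondegenerate $K$-theory level only for tori (Proposition \ref{prop:pure}). Our results are topological, and we do not claim that every flux has a T-dual. We dualise along the whole group, in contrast with the duality of Langlands dual groups along their maximal tori \cite{DvE}.

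Several ingredients come from earlier work. Levels generalise the Thom classes of \cite{BS,LSW}, and twice delooped units on $BG$ were used by Teleman \cite{Tel} to deform the Verlinde algebra. For $\SU(2)$ our kernel is the virtual Poincar\'e bundle of \cite{BEM18}. Cobar obstruction theory for twists appears in \cite{SW}. The condition on $\pi_1(G)$ is familiar from Hodgkin's work \cite{Hod} and from the unipotence theorem of \cite{MNN}. Our first obstruction lives in the Morava $K$-theory Pontryagin ring of $G$, which Yagita \cite{Yag} and Rao \cite{Rao} used to study homotopy nilpotence. The second relies on Rezk's logarithm \cite{Rez}.

\section{Twists and transgressive bundles}

Throughout the paper, spaces have the homotopy type of CW complexes, bases of fibrations are connected, and fibers are connected finite complexes. The letters $G$ and $\hat G$ denote compact connected Lie groups and $R$ denotes a nonzero $E_\infty$ ring spectrum.

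Let $\gl R$ be the spectrum of units of $R$ and let $\cU^\bullet$ be the cohomology theory it represents. There are isomorphisms of groups, natural in the space $Y$,
\begin{equation}\label{eq:units}
\cU^0(Y)=R^0(Y)^\times,\qquad \cU^q(Y)\cong R^q(Y)\quad\mbox{for }q<0.
\end{equation}
A \emph{twist}, or \emph{flux}, on $Y$ is a map $H\colon Y\to B\GL R$, so it has a class in $\cU^1(Y)$. We write twists additively. Equivalently, $H$ is a local system of free $R$-modules of rank one, and $R^q(Y;H)$ is $\pi_{-q}$ of its spectrum of sections. For a fibration $\pi\colon E\to M$ we write $\pi_!H$ and $\pi_*H$ for the local systems on $M$ given by fiberwise twisted homology and cohomology. The functors $\pi_!$ and $\pi_*$ are the left and right adjoints of $\pi^*$. We refer to \cite{ABG} for this formalism and to \cite{DP} for its $C^*$-algebraic form when $R=KU$.

We say that $R$ is \emph{even periodic} if $\pi_{od}R=0$, $\pi_2R$ contains a unit and, as part of our convention, $\pi_0R$ is torsion-free. We grade such theories modulo two unless we state otherwise. The next definition is the analogue for $R$ of the odd transgressive fibrations of \cite{Cav}. In it, the cohomology of $(B,P)$ means that of the mapping cylinder of $P\to B$ relative to $P$.

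\begin{definition}
Let $R$ be even periodic. A fibration $X\cdots P\to B$ is \emph{$R$-transgressive of rank $r$} if there are classes $c_1,\dots,c_r\in R^{0}(B,P)$ whose restrictions
\[\psi_i\in R^0(\pt,X)=\tilde R^{-1}(X)\]
freely generate $R^\bullet(X)$ as an exterior algebra over $R^\bullet$. A group $G$ is \emph{$R$-transgressive} if $G\cdots EG\to BG$ is.
\end{definition}

For a group, the $\psi_i$ are obtained by looping classes on $BG$, so they are primitive. Rationalising shows that $r$ is the rank of $G$.

\begin{lemma}\label{lem:transgressive}
Let $R$ be even periodic.
\begin{enumerate}
\item If $\pi_1(G)$ is torsion-free, then $G$ is $KU$-transgressive.
\item If every prime $p$ for which $H^\bullet(G;\Z)$ has $p$-torsion is invertible in $\pi_0R$, then $G$ is $R$-transgressive.
\item The universal bundle of unitary $k$-frames, $B\U(n-k)\to B\U(n)$, is $R$-transgressive of rank $k$.
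\end{enumerate}
\end{lemma}
\begin{proof}
(1) A representation $\rho$ gives a class $\rho-\dim\rho\in\tilde{KU}{}^0(BG)$, which loops to the class $\beta(\rho)\in KU^{-1}(G)$ of the map $\rho\colon G\to\U$. The commutator subgroup $G'$ is simply connected, and its fundamental representations extend to representations $\rho_1,\dots,\rho_k$ of $G$. By Hodgkin's theorem \cite{Hod}, $KU^\bullet(G')$ is the exterior algebra on the restrictions of the $\beta(\rho_i)$. Let $\chi_1,\dots,\chi_l$ be a basis of the characters of the torus $G/G'$. The Leray--Hirsch theorem for $G\to G/G'$ shows that $KU^\bullet(G)$ is the exterior algebra on the $\beta(\rho_i)$ and the $\beta(\chi_j)$.

(2) Let $S\subset\Q$ be the ring obtained by inverting the primes in question. By Borel's theorem \cite{Bor}, $H^\bullet(BG;S)$ is polynomial on generators of even degree which loop to exterior generators of $H^\bullet(G;S)$. The Atiyah--Hirzebruch spectral sequence for $R^\bullet(BG)$ is concentrated in even degrees, so these generators are the leading terms of classes $c_i$. The leading terms of the corresponding $\psi_i$ generate $H^\bullet(G;S)$. Hence the spectral sequence for $R^\bullet(G)$ collapses and the square-free monomials in the $\psi_i$ form a basis. As there is no $2$-torsion, $\psi_i^2=0$.

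(3) Apply the same argument to the last $k$ Chern classes. They lie in $H^\bullet(B\U(n),B\U(n-k);\Z)$, which is free and even, and they restrict to exterior generators of the cohomology of $\U(n)/\U(n-k)$.
\end{proof}

\section{Integral T-duality}

\subsection{Definition of T-duality}

Let $\pi\colon E\to M$ and $\hat\pi\colon\hat E\to M$ be fibrations with fibers $X$ and $\hat X$, carrying twists $H$ and $\hat H$. Let $p$ and $\hat p$ be the projections of $E\times_M\hat E$ to $E$ and $\hat E$. An equivalence $F\colon p^*H\to\hat p^*\hat H$ is adjoint to a map $H\to p_*\hat p^*\hat H\simeq\pi^*\hat\pi_*\hat H$, and hence to a map
\[\tau_F\colon\pi_!H\to\hat\pi_*\hat H.\]

\begin{definition}
The pairs $(E,H)$ and $(\hat E,\hat H)$ are \emph{T-dual} if there is an equivalence $F\colon p^*H\to\hat p^*\hat H$ for which $\tau_F$ is an equivalence.
\end{definition}

The last condition can be checked on one fiber. Restricting $F$ to $X\times\{\hat x_0\}$ and $\{x_0\}\times\hat X$ trivialises both twists there. Then $F$ becomes a unit $F_0\in R^0(X\times\hat X)$ which equals $1$ on $X\vee\hat X$, and $\tau_F$ becomes the slant product with $F_0$,
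\begin{equation}\label{eq:slant}
R_\bullet(X)\to R^{-\bullet}(\hat X).
\end{equation}
We say that $F_0$ is \emph{nondegenerate} if \eqref{eq:slant} is an isomorphism. This is symmetric in $X$ and $\hat X$, because the two slant products are dual maps of finite $R$-modules. It is also preserved by maps of $E_\infty$ rings $R\to R'$.

\begin{lemma}\label{lem:iso}
Let $(E,H)$ and $(\hat E,\hat H)$ be T-dual. Suppose that $E$ is a bundle of closed smooth $d$-manifolds whose vertical tangent bundle is $R$-oriented. Then there is an isomorphism of $R^\bullet(M)$-modules
\[R^\bullet(E;H)\cong R^{\bullet-d}(\hat E;\hat H).\]
\end{lemma}
\begin{proof}
Fiberwise Atiyah duality \cite{ABG} gives $\Sigma^d\pi_*H\simeq\pi_!H$. Compose with $\tau_F$ and take sections over $M$.
\end{proof}

The vertical tangent bundle of a principal bundle is trivial, so the lemma applies to principal bundles for every $R$. For a bundle of unitary frames it is the sum of a trivial and a complex bundle, so the lemma applies when $R$ is even periodic.

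\subsection{Levels}

Next we introduce the universal object from which T-dual pairs are pulled back. Fix fibrations $X\cdots P\to B$ and $\hat X\cdots\hat P\to\hat B$.

\begin{definition}\label{def:level}
A \emph{level} is a class $W\in\cU^2\big((B,P)\times(\hat B,\hat P)\big)$. Its \emph{kernel} is its restriction
\[F_W\in\cU^2\big((\pt,X)\times(\pt,\hat X)\big)=\tilde\cU^0(X\wedge\hat X)\subset R^0(X\times\hat X)^\times.\]
The level is \emph{nondegenerate} if its kernel is. Two groups $G$ and $\hat G$ are \emph{T-dual over $R$} if their universal bundles have a nondegenerate level $W\in\tilde\cU^2(BG\wedge B\hat G)$.
\end{definition}

For tori, the map $K(\Z,4)\to B^2\GL KU$ turns \eqref{eq:abelian} into a level whose kernel is the Poincar\'e line bundle.

\begin{theorem}\label{theo:pairs}
Let $W$ be a nondegenerate level and let $E=f^*P$ and $\hat E=\hat f^*\hat P$ be fibrations over $M$. Suppose that
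\[W(E,\hat E):=(f,\hat f)^*W\in\cU^2(M)\]
vanishes. Then each null-homotopy of it determines twists $H$ and $\hat H$ for which $(E,H)$ and $(\hat E,\hat H)$ are T-dual, with $F_0=F_W$. In particular, for every $f$ the pair $(E,0)$ is T-dual to the trivial bundle $M\times\hat X$ with a suitable twist.
\end{theorem}
\begin{proof}
The relative class $W$ is represented by a map $B\times\hat B\to B^2\GL R$, null-homotopies $u$ and $\hat u$ of its pull-backs to $P\times\hat B$ and $B\times\hat P$, and a homotopy $F$ from $u$ to $\hat u$ over $P\times\hat P$. Let $h$ be a null-homotopy over $M$. The difference of two null-homotopies is a map to $\Omega B^2\GL R=B\GL R$, so we can set
\[H=u-h\quad\mbox{on }E,\qquad\hat H=\hat u-h\quad\mbox{on }\hat E.\]
Then $F$ is an equivalence $p^*H\to\hat p^*\hat H$. Over a point of $M$, the data $(u,\hat u,F)$ represent the restriction of $W$ to $(\pt,X)\times(\pt,\hat X)$. Hence $F_0=F_W$, and $\tau_F$ is an equivalence.

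If $\hat f$ is constant, choose $\hat x_0\in\hat X$ and take $h=\hat u(\,\cdot\,,\hat x_0)$. Then $F(\,\cdot\,,\hat x_0)$ trivialises $H$.
\end{proof}

\subsection{Existence of levels}

In this subsection $R$ is even periodic and the two fibrations are $R$-transgressive, with generators $\psi_1,\dots,\psi_r$ and $\hat\psi_1,\dots,\hat\psi_{\hat r}$. To a matrix $a=(a_{ij})$ over $\pi_0R$ we associate the \emph{quadratic kernel}
\begin{equation}\label{eq:quadratic}
F_a=\prod_{i,j}(1+a_{ij}\psi_i\hat\psi_j)=\exp\Big(\sum_{i,j}a_{ij}\psi_i\hat\psi_j\Big)=\sum_{|I|=|J|}\pm\det(a_{IJ})\,\psi_I\hat\psi_J.
\end{equation}
The slant product with $F_a$ is the sum of the exterior powers of $a$, up to signs. So $F_a$ is nondegenerate if and only if $a$ is square and invertible.

Writing down $F_a$ on a fiber is easy. The task is to deloop it twice, and this must be done in the presence of torsion in the cohomology of $B$ and $\hat B$. We therefore avoid the cell structure of the bases and filter them by powers of the fibers.

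\begin{theorem}\label{theo:existence}
Assume that $A=R^\bullet(P\times\hat P)$ is torsion-free and concentrated in even degrees, and that $R^\bullet(B\times\hat B)\to A$ is onto. Then every quadratic kernel is the kernel of a level. In particular, if $r=\hat r$ there is a nondegenerate level.
\end{theorem}

The hypothesis on $A$ holds for any two of the fibrations in Lemma \ref{lem:transgressive}, since $A$ is then $R^\bullet$ or a power series ring on Chern classes.

\begin{proof}
Let $P_s$ be the fiber product of $s+1$ copies of $P$ over $B$. These spaces form a simplicial space whose realisation is equivalent to $B$. Define $\hat P_t$ likewise and put $Z_{s,t}=P_s\times\hat P_t$. For a cohomology theory $\mathcal Y^\bullet$, let $N^{s,t}(\mathcal Y^q)\subset\mathcal Y^q(Z_{s,t})$ be the subgroup killed by all degeneracies, and let
\[N^n(\mathcal Y^q)=\bigoplus_{s+t=n,\ s,t\geq1}N^{s,t}(\mathcal Y^q).\]
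The alternating sums of face maps make $N^\bullet(\mathcal Y^q)$ a complex.

\emph{Step 1: a vanishing result.} We claim that
\begin{equation}\label{eq:parity}
H^n\big(N^\bullet(R^q)\big)=0\quad\mbox{if }n+q\mbox{ is odd.}
\end{equation}
Represent $c_i$ by a map $B\to\Omega^\infty R$ with a null-homotopy over $P$. Over $P_1$ we obtain two null-homotopies. Their difference is a class $\psi_i(e_0,e_1)\in R^{-1}(P_1)$ which restricts to $\psi_i$ on $\{x_0\}\times X$ and satisfies
\begin{equation}\label{eq:cocycle}
\psi_i(e,e)=0,\qquad\psi_i(e_0,e_2)=\psi_i(e_0,e_1)+\psi_i(e_1,e_2).
\end{equation}
Let $\Lambda$ and $\hat\Lambda$ be the exterior Hopf algebras over $\Z$ on primitive generators $\psi_i$ and $\hat\psi_j$. The Leray--Hirsch theorem for $Z_{s,t}\to Z_{0,0}$, whose fiber is $X^s\times\hat X^t$, gives
\[R^\bullet(Z_{s,t})=A\otimes\Lambda^{\otimes s}\otimes\hat\Lambda^{\otimes t},\]
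where the $k^{th}$ copy of $\Lambda$ is generated by the classes $\psi_i(e_{k-1},e_k)$. These groups are torsion-free, so odd classes square to zero.

All faces and degeneracies are $A$-linear, because $A$ is a quotient of $R^\bullet(B\times\hat B)$. By \eqref{eq:cocycle}, $N^\bullet(R^\bullet)$ is therefore the tensor product of $A$ with the parts of positive degree of the normalised cobar complexes of $\Lambda$ and $\hat\Lambda$. The cobar complex of $\Lambda$ consists of free Abelian groups and its differential vanishes in degree zero. Its cohomology is the polynomial ring over $\Z$ on the classes $[\psi_i]$, which have cobar degree one and odd internal degree. The same holds for $\hat\Lambda$. Since $A$ is even, the K\"unneth formula gives \eqref{eq:parity}.

\emph{Step 2: the first two stages.} A level is a class in $\tilde\cU^2(Q)$, where $Q=(B/P)\wedge(\hat B/\hat P)$ is the smash product of the mapping cones. Let $P=B_0\subset B_1\subset\cdots$ be the simplicial skeleta of $B=|P_\bullet|$, and similarly for $\hat B$. Filter $Q$ by
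\[Q_n=\bigcup_{s+t\leq n}(B_s/B_0)\wedge(\hat B_t/\hat B_0).\]
Then $Q_1$ is a point and, as in \cite{Seg},
\[\tilde\cU^{n+q}(Q_n/Q_{n-1})=N^n(\cU^q),\]
with the connecting homomorphisms given by the differential of $N^\bullet(\cU^q)$.

Consider the unit
\[F=\prod_{i,j}\big(1+a_{ij}\,\psi_i(e_0,e_1)\,\hat\psi_j(\hat e_0,\hat e_1)\big)\in R^0(Z_{1,1})^\times.\]
It is normalised by \eqref{eq:cocycle}, so it defines a class $W_2\in\tilde\cU^2(Q_2)$. For odd classes $\psi,\psi',\hat\psi$ with $\hat\psi^2=0$ and a scalar $\lambda$ we have
\[(1+\lambda\psi\hat\psi)(1+\lambda\psi'\hat\psi)=1+\lambda(\psi+\psi')\hat\psi.\]
Together with \eqref{eq:cocycle}, this shows that $F$ is a multiplicative cocycle in the first simplicial direction. The second direction is symmetric. Hence $W_2$ extends to a class $W_3\in\tilde\cU^2(Q_3)$.

\emph{Step 3: induction.} Let $n\geq4$ and suppose that $W_{n-1}\in\tilde\cU^2(Q_{n-1})$ is given. The obstruction to extending it over $Q_n$ is a cocycle
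\[o\in\tilde\cU^3(Q_n/Q_{n-1})=N^n(\cU^{3-n}).\]
Since $3-n<0$, \eqref{eq:units} identifies the complex $N^\bullet(\cU^{3-n})$ with $N^\bullet(R^{3-n})$. By \eqref{eq:parity}, $o$ is the coboundary of an element of
\[N^{n-1}(\cU^{3-n})=\tilde\cU^2(Q_{n-1}/Q_{n-2}).\]
Subtracting the image of this element from $W_{n-1}$ removes the obstruction and changes nothing on $Q_{n-2}$. So the restriction to each $Q_m$ eventually stabilises. By the Milnor sequence there is a class $W\in\tilde\cU^2(Q)$ which extends $W_2$.

Finally, the map $\Sigma X\to B/P$ induced by the inclusion of a fiber factors through $B_1/B_0=\Sigma(P_1/P_0)$ by way of $x\mapsto(x_0,x)$. Thus $F_W=F_a^{\pm1}$, with a sign which depends only on how suspensions are oriented. We replace $W$ by $-W$ if necessary.
\end{proof}

For principal bundles no other kernels occur.

\begin{lemma}\label{lem:quadratic}
If $G$ and $\hat G$ are $R$-transgressive, the kernel of every level is quadratic.
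\end{lemma}
\begin{proof}
The kernel is obtained by looping in each variable, so $F_W(gg',\hat g)=F_W(g,\hat g)F_W(g',\hat g)$, and similarly in $\hat g$. The class $F_W-1$ is nilpotent, and $\log F_W\in R^0(G\times\hat G)\otimes\Q$ is primitive in each variable. Hence $\log F_W=\sum a_{ij}\psi_i\hat\psi_j$ with $a_{ij}\in\pi_0R\otimes\Q$. But $a_{ij}$ is also the coefficient of $\psi_i\hat\psi_j$ in $F_W$, so it lies in $\pi_0R$.
\end{proof}

\subsection{Exchange of flux and topology}

For circle bundles, integrating the flux along the fiber gives the Chern class of the dual bundle. We now prove the non-Abelian counterpart. Here $R$ is arbitrary and $W$ is a nondegenerate level for $G$ and $\hat G$.

Restricting $W$ to $\Sigma G\subset BG$ gives a twist $L_0$ on $G\wedge B\hat G$. For a T-dual pair as in Theorem \ref{theo:pairs}, take $\hat f$ to be pointed and put
\[L=(1\wedge\hat f)^*L_0\in\tilde\cU^1(G\wedge M).\]
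A point of $E$ is a path in $BG$, and $G=\Omega BG$ acts by concatenation. So the formula $H=u-h$ gives an equivalence of twists on $E\times G$,
\[H(e\cdot g)\simeq H(e)+L(g,\pi(e)).\]
We call $L$ the \emph{fiber component} of the flux. If $E$ is trivialised, $L$ is just $H$ minus its restriction to $M\times\{1\}$.

\begin{theorem}\label{theo:exchange}
For a fixed nondegenerate level, the class $L$ determines the characteristic homomorphism $\hat f^*\colon R^\bullet(B\hat G)\to R^\bullet(M)$ of the dual bundle.
\end{theorem}
\begin{proof}
For an augmented associative $R$-algebra $D$, let $C(D)$ be the totalisation of the Amitsur complex, whose $s^{th}$ term is $R^{\otimes_D(s+1)}$. For a pointed connected space $Y$, let $R^Y$ be its augmented algebra of cochains. The \v Cech nerve of $\pt\to Y$ has $s^{th}$ term $(\Omega Y)^s$ and realisation $Y$. Pull-back gives cosimplicial maps $R^{\otimes_{R^Y}(s+1)}\to R^{(\Omega Y)^s}$, and hence a natural map $C(R^Y)\to R^Y$.

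A pointed twist $L$ on $G\wedge Y$ gives a loop map $\Omega G\to\mathrm{Map}_*(Y,\GL R)$. Equivalently, it gives a map of augmented algebras $R[\Omega G]\to R^Y$, where $R[\,\cdot\,]$ denotes $R\wedge(\,\cdot\,)_+$. We obtain
\[\kappa_L\colon C(R[\Omega G])\to C(R^Y)\to R^Y.\]
This map is natural in $Y$, and its homotopy class depends only on the class of $L$. In our situation $\kappa_L=\hat f^*\circ\kappa_{L_0}$, so it suffices to show that $\kappa_{L_0}$ is an equivalence.

In cosimplicial degree $s$, the map $\kappa_{L_0}$ is the $s^{th}$ tensor power over $R$ of its part in degree one,
\begin{equation}\label{eq:degreeone}
R[G]=R\otimes_{R[\Omega G]}R\to R^{\hat G}.
\end{equation}
A point $\hat g\in\hat G$ is a loop in $B\hat G$. Transport around this loop is a self-homotopy of the augmentation of $R[\Omega G]$, that is, an automorphism of the trivial twist on $G$. This automorphism is the holonomy of $L_0$, which is the unit $F_W(\,\cdot\,,\hat g)^{\pm1}$. The value of \eqref{eq:degreeone} at $\hat g$ is multiplication by this unit followed by the collapse $R[G]\to R$. So \eqref{eq:degreeone} is the slant product with $F_W^{\pm1}$. Both are nondegenerate, since they differ by the inversion of $\hat G$. Thus $\kappa_{L_0}$ is an equivalence in every cosimplicial degree.
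\end{proof}

The equivalence $C(R[\Omega G])\simeq R^{B\hat G}$ takes the place of the statement that the fundamental group of a torus is the character lattice of its dual.

\begin{corollary}
Let $R=KU$, let $\hat G$ be $\U(n)$ or $\SU(n)$, and let $M$ have dimension at most $2n$. Then $L$ determines $\hat E$ up to isomorphism.
\end{corollary}
\begin{proof}
In this range $\hat E$ is determined by the $K$-theory class of the associated vector bundle of rank $n$.
\end{proof}

\section{T-dual groups}

We can now state the classification. We write $K(h)$ for the Morava $K$-theory of height $h$ at a prime $p$.

\begin{theorem}\label{theo:main}
Let $G$ and $\hat G$ be compact connected Lie groups.
\begin{enumerate}
\item They are T-dual over $KU$ if and only if they have the same rank and torsion-free fundamental groups.
\item They are T-dual over $KO$ if and only if they have the same rank and each is a product of groups $\SU(2n+1)$.
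\item Let $R$ be even periodic, with $K(1)_\bullet R\neq0$ and $K(2)_\bullet R\neq0$ at every prime which is not invertible in $\pi_0R$. Then $G$ and $\hat G$ are T-dual over $R$ if and only if they have the same rank and their integral cohomology has no torsion at those primes.
\end{enumerate}
\end{theorem}

Part (3) covers periodic rational cohomology, periodic complex cobordism, and Morava $E$-theory of any height at least two.

\subsection{The torsion obstruction}

We first find a necessary condition for trading a bundle for a flux.

\begin{lemma}\label{lem:nilpotent}
Let $E$ be the principal bundle classified by $f\colon M\to BG$, and suppose that $(E,H)$ is T-dual to $(M\times\hat X,\hat H)$. Let $K$ be a Morava $K$-theory with $K_\bullet R\neq0$. Then $\Omega f$ maps every element of $\tilde K_\bullet(\Omega M)$ to a nilpotent element of the Pontryagin ring $K_\bullet(G)$.
\end{lemma}
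\begin{proof}
Restricting $F$ to $E\times\{\hat x_0\}$ shows that $H$ is the pull-back of $\hat H|_{M\times\{\hat x_0\}}$. After subtracting this twist from both sides, we may assume that $H=0$ and that $\hat H$ is trivial on $M\times\{\hat x_0\}$. As $\hat X$ is connected, $\hat H$ is then trivial on every $M\times\{\hat x\}$.

Suppose that $\hat X$ has $m$ cells. Filtering by cells, we see that $\pi_!R\simeq\hat\pi_*\hat H$ is an iterated extension of $m$ shifts of the constant local system $R$. The ring $K_\bullet(\Omega M)$ acts naturally on the $K$-homology of the fiber of any local system, and its augmentation ideal $J$ acts by zero for a constant one. Therefore $J^m$ acts by zero on
\[K_\bullet(G_+\wedge R)=K_\bullet(G)\otimes_{K_\bullet}K_\bullet R.\]
This action is multiplication in the first factor through $\Omega f$. Since $K_\bullet$ is a graded field and $K_\bullet R\neq0$, we conclude that $(\Omega f)_*J^m=0$.
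\end{proof}

To produce elements which are not nilpotent we use three known results. Here $Q_1$ is the Milnor primitive of degree $2p-1$.
\begin{itemize}
\item[(F1)] The ring $K(h)_\bullet K(\Z,h+1)$ is a tensor product of the algebras $K(h)_\bullet[b_k]/(b_k^p\pm v_h^{p^k}b_k)$, $k\geq0$. In particular it has no nonzero homogeneous nilpotents. See \cite{RW}, and \cite[Appendix]{JW} for $p=2$.
\item[(F2)] The class $Q_1\iota\in H^{2p+2}(K(\Z,3);\mathbb F_p)$ lifts to Brown--Peterson cohomology \cite{Tam}.
\item[(F3)] If $G$ is simple and simply connected and $H^\bullet(G;\Z)$ has $p$-torsion, then the generator $x_3\in H^3(G;\mathbb F_p)$ satisfies $Q_1x_3\neq0$; see \cite{MT}. The cases are $\Spin(n)$ for $n\geq7$ and the five exceptional groups at $p=2$, the groups $F_4,E_6,E_7,E_8$ at $p=3$, and $E_8$ at $p=5$.
\end{itemize}

\begin{lemma}\label{lem:detect}
Let $Y$ be a connected finite complex, let $\varphi\colon Y\to K(\Z,h+1)$ be a map, and let $y$ be the reduction of $\varphi^*\iota$ modulo $p$. Suppose that $h=1$ and $y\neq0$, or that $h=2$ and $Q_1y\neq0$. Then $\varphi$ is nonzero on reduced $K(h)$-homology.
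\end{lemma}
\begin{proof}
Put $w=\iota$ and $m=2$ in the first case, and $w=Q_1\iota$ and $m=2p+2$ in the second. In both cases $w$ lifts to Brown--Peterson cohomology, by the complex orientation or by (F2). The lift gives a class $x\in\tilde{K(h)}{}^m(K(\Z,h+1))$. In the Atiyah--Hirzebruch spectral sequence of $Y$, the class $\varphi^*x$ is represented by $\varphi^*w\neq0$ in filtration $m$. Nonzero differentials have length at least $2p^h-1>m$, so $\varphi^*w$ is not a boundary. Thus $\varphi^*x\neq0$, and the claim follows by duality over $K(h)_\bullet$.
\end{proof}

\begin{proposition}\label{prop:nogo}
Suppose that at some prime $p$ one of the following holds:
\begin{enumerate}
\item $K(1)_\bullet R\neq0$ and $\pi_1(G)$ has $p$-torsion;
\item $K(2)_\bullet R\neq0$, and $H^\bullet(G;\Z)$ has $p$-torsion but $\pi_1(G)$ does not.
\end{enumerate}
Then there is a principal $G$-bundle over a closed manifold which is not T-dual to any trivial bundle, for any choice of twists.
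\end{proposition}
\begin{proof}
We first find an element $z\in\tilde{K(h)}_\bullet(G)$ which is not nilpotent, where $h$ is the number of the case.

In the first case choose a direct summand $\Z/p^k$ of $\pi_1(G)$ with $k\geq1$. Let $\varphi\colon G\to K(\Z,2)$ be the loop of
\[BG\to K(\Z/p^k,2)\to K(\Z,3),\]
where the second map is the Bockstein. Then $\varphi^*\iota$ generates a summand $\Z/p^k$ of $H^2(G;\Z)$, so it is nonzero modulo $p$. Lemma \ref{lem:detect} gives a homogeneous $z$ with $\varphi_*z\neq0$. Since $\varphi_*$ is a ring homomorphism, (F1) shows that $z$ is not nilpotent.

In the second case recall that, as a manifold, $G$ is the product of $G'$ and a torus. The universal cover of $G'$ has degree prime to $p$, so it induces an isomorphism on mod $p$ homology. Hence one of its simple factors $G_1$ has $p$-torsion in cohomology, and $K(2)_\bullet(G_1)\to K(2)_\bullet(G)$ is an injective ring homomorphism. Let $\varphi\colon G_1\to K(\Z,3)$ be the loop of a generator of $H^4(BG_1;\Z)$. Then (F3), Lemma \ref{lem:detect} and (F1) provide $z$ as before.

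Now embed $\Sigma G$ in a Euclidean space and let $M$ be the double of a regular neighbourhood. This is a closed manifold which retracts onto $\Sigma G$. Let $f$ be the composite $M\to\Sigma G\to BG$. The map $G\to\Omega\Sigma G\to\Omega M$ is a homotopy section of $\Omega f$, so $z$ comes from $\tilde{K(h)}_\bullet(\Omega M)$. Lemma \ref{lem:nilpotent} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}, parts (1) and (3)]
The conditions are sufficient by Lemma \ref{lem:transgressive} and Theorem \ref{theo:existence}. Conversely, suppose that a nondegenerate level exists. Rationally, \eqref{eq:slant} is an isomorphism between free modules of ranks $2^{\mathrm{rk}\,G}$ and $2^{\mathrm{rk}\,\hat G}$, so the groups have the same rank. By Theorem \ref{theo:pairs}, every $G$-bundle is T-dual to a trivial bundle, and by symmetry so is every $\hat G$-bundle. Proposition \ref{prop:nogo} now gives the torsion conditions. For part (1) we use that $K(1)_\bullet KU\neq0$ at every prime.
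\end{proof}

\subsection{Real $K$-theory}

In real K-theory there is a second obstruction, which involves complex conjugation. Let $\sigma$ be the conjugation of $KU$, and assume for now that $G$ and $\hat G$ have torsion-free fundamental groups. Let
\[V\subset KU^{-1}(G),\qquad\hat V\subset KU^{1}(\hat G)\]
be the lattices of primitive elements. The product embeds $V\otimes\hat V$ in $KU^0(G\times\hat G)$, compatibly with $\sigma$. By Lemma \ref{lem:quadratic}, the complexification of a level over $KO$ has kernel $\exp\alpha$ for some $\alpha\in V\otimes\hat V$, and clearly $\sigma\alpha=\alpha$. More is true. Below, $\Z_2$ denotes the $2$-adic integers and a subscript $2$ on a spectrum denotes $2$-completion.

\begin{lemma}\label{lem:norm}
There is an element $b\in V\otimes\hat V\otimes\Z_2$ such that $\alpha=b+\sigma b$.
\end{lemma}
\begin{proof}
We use Rezk's logarithm \cite{Rez}. This is a map of spectra $\ell\colon\gl R\to L_{K(1)}R$, natural in $R$. At $p=2$ its targets for $KO$ and $KU$ are $KO_2$ and $KU_2$. For a unit $x$ in the complex $K$-theory of a finite complex it is given by
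\[\ell(x)=\tfrac12\log\big(x^2/\Psi^2x\big),\]
where $\Psi^2$ is the Adams operation. With $\theta=\frac12\Psi^2$ we get $\ell(\exp\alpha)=(1-\theta)\alpha$.

Let $\Gamma=G\times\hat G$. The group $KO_\Gamma^1(\pt)$ is a sum of copies of $KO^1(\pt)$, $KU^1(\pt)$ and $KSp^1(\pt)$, so it is zero. By the completion theorem \cite{AS}, $KO^1(B\Gamma)=0$ and $KO^2(B\Gamma)$ is an inverse limit of finitely generated groups. The latter receives no nonzero map from $\Z/2^\infty$, so $KO_2^1(B\Gamma)=0$. The space $Q=BG\wedge B\hat G$ is a stable retract of $B\Gamma$. The exact sequence
\[\tilde{KU}{}_2^2(Q)\longrightarrow\tilde{KO}{}_2^2(Q)\stackrel{\eta}{\longrightarrow}\tilde{KO}{}_2^1(Q)=0\]
therefore shows that $\ell(W)$ is the realification of a complex class $y$. Its complexification is $y+\sigma y$.

Let $\mathcal N=V\otimes\hat V\otimes\Z_2$. This is the submodule of $KU_2^0(G\times\hat G)$ consisting of the classes which are primitive in each variable. Restricting $y$ to $\Sigma G\wedge\Sigma\hat G$ gives an element $b'\in\mathcal N$ with
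\begin{equation}\label{eq:norm}
(1-\theta)\alpha=b'+\sigma b'.
\end{equation}

It remains to invert $1-\theta$. The module $\mathcal N$ is a direct summand, is preserved by $\Psi^2$, and is spanned by classes of square zero. Since $\Psi^2x\equiv x^2$ modulo $2$, it is preserved by $\theta$. On the component of the Chern character in $H^{2k}$, where $k\geq1$, the operators $\theta$ and $\sigma$ act by $2^{k-1}$ and $(-1)^k$. Separating the eigenvalue $1$ from the even eigenvalues gives a $\sigma$-invariant splitting $\mathcal N=\mathcal N_1\oplus\mathcal N_0$. On $\mathcal N_1$ we have $\sigma=-1$, and on $\mathcal N_0$ the operator $1-\theta$ is invertible. As $\sigma\alpha=\alpha$, the class $\alpha$ lies in $\mathcal N_0$. Now project \eqref{eq:norm} to $\mathcal N_0$ and apply $(1-\theta)^{-1}$, which commutes with $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}, part (2)]
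Suppose that there is a nondegenerate level over $KO$. Its complexification is nondegenerate, so by part (1) the groups have the same rank and torsion-free fundamental groups. The class $\alpha$ is then a $\sigma$-equivariant isomorphism from the dual of $\hat V$ to $V$. Composing the identity of Lemma \ref{lem:norm} with $\alpha^{-1}$, we obtain an endomorphism $v$ of $V\otimes\Z_2$ such that
\begin{equation}\label{eq:higman}
\mathrm{Id}=v+\sigma v\sigma^{-1}.
\end{equation}

In the notation of Lemma \ref{lem:transgressive}, $V$ has a basis consisting of the classes $\beta(\chi_j)$ and
\[\gamma(\rho_i)=\beta(\rho_i)-\beta(\det\rho_i).\]
For a character $\chi$ we have $\beta(\rho\otimes\chi)=\beta(\rho)+\dim(\rho)\beta(\chi)$. So $\gamma(\rho_i)$ depends only on the restriction of $\rho_i$ to $G'$. Thus $\sigma$ permutes this basis up to sign:
\[\sigma\beta(\chi_j)=-\beta(\chi_j),\qquad\sigma\gamma(\rho_i)=\gamma(\bar\rho_i).\]
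If a basis element were fixed up to sign, the corresponding diagonal entry of \eqref{eq:higman} would say that $1$ is even. Hence $G$ has no nontrivial characters, so it is simply connected, and none of its fundamental representations is self-dual. Duality fixes a node of every connected Dynkin diagram except $A_{2n}$. Therefore $G$ is a product of groups $\SU(2n+1)$, and by symmetry so is $\hat G$.

Conversely, let $G$ and $\hat G$ be such products, of rank $2m$. Then $V$ and $\hat V$ have bases $\{x_i,\sigma x_i\}$ and $\{\hat x_i,\sigma\hat x_i\}$ with $1\leq i\leq m$. Put $b=\sum x_i\hat x_i$. Theorem \ref{theo:existence} provides a level $W'$ over $KU$ with kernel $\exp b$.

Since $KO=KU^{hC_2}$ as an $E_\infty$ ring, $\gl KO$ is the connective cover of $(\gl KU)^{hC_2}$. The transfer therefore gives a map $\gl KU\to\gl KO$ whose composite with complexification is $1+\sigma$. Let $W$ be the transfer of $W'$. Its complexification has kernel $\exp(b+\sigma b)$, which is nondegenerate by \eqref{eq:quadratic}. Finally, $KU$ is the cofiber of the nilpotent element $\eta$ on $KO$, so complexification detects equivalences of $KO$-modules. Hence $W$ is nondegenerate.
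\end{proof}

\section{Examples}

We finish by comparing levels with the de Rham theory and by illustrating the classification.

\subsection{Real coefficients}

\begin{example}\label{ex:derham}
Let $R$ be periodic cohomology with real coefficients. A level is then a formal series $W=\sum w_{ij}c_i\hat c_j$, where $c_i$ and $\hat c_j$ generate the invariant polynomials of $G$ and $\hat G$, and the $w_{ij}$ are power series in these generators. It is nondegenerate when the matrix $w_{ij}(0)$ is invertible.

Choose connections on $E$ and $\hat E$, with Chern--Simons forms satisfying $d\psi_i=c_i$ and $d\hat\psi_j=\hat c_j$. If $W+dh=0$ on $M$, the recipe of Theorem \ref{theo:pairs}, carried out with forms, reads
\[H=h+\sum w_{ij}\psi_i\hat c_j,\quad\hat H=h+\sum w_{ij}c_i\hat\psi_j,\quad F=-\sum w_{ij}\psi_i\hat\psi_j.\]
Both twists are closed and $dF=p^*H-\hat p^*\hat H$. This is a transgressive T-duality in the sense of \cite{Cav}. For the frame bundles of two Hermitian bundles $\xi$ and $\hat\xi$ of rank $n$, the duality of \cite[Section 4.3]{Cav} with all $\lambda_i=1$ corresponds to
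\begin{equation}\label{eq:frames}
W=\sum_{i=1}^nc_i\hat c_{n+1-i}=c_{n+1}(\xi\oplus\hat\xi).
\end{equation}
\end{example}

\subsection{Frame bundles}

\begin{example}
The class \eqref{eq:frames} is the leading term of a nondegenerate level over $KU$. Indeed, $Q=B\U(n)\wedge B\U(n)$ has only even cells and $\gl KU$ has only even homotopy groups. So \eqref{eq:frames}, regarded as a class in $H^{2n+2}(Q;\pi_{2n}\gl KU)$, lifts to a level $W$ with values in $\tau_{\geq2n}\gl KU$.

Choose the generators $\psi_i$ and $\hat\psi_j$ with leading terms the loops of the Chern classes, as in Lemma \ref{lem:transgressive}. By Lemma \ref{lem:quadratic}, $F_W=F_a$ for some matrix $a$. The class $F_W-1$ has skeletal filtration $2n$, and its leading term is that of $\pm\sum\psi_i\hat\psi_{n+1-i}$. Hence $a_{ij}=0$ for $i+j\leq n$ and $a_{ij}=\pm1$ for $i+j=n+1$, so $a$ is invertible.

Let $M$ be a finite complex. The first obstruction to the vanishing of $W(E,\hat E)$ is $c_{n+1}(\xi\oplus\hat\xi)$, and the others lie in the groups $H^{2k}(M;\Z)$ with $k\geq n+2$. When they vanish, the frame bundles carry twists with
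\[KU^\bullet(E;H)\cong KU^{\bullet-n^2}(\hat E;\hat H).\]
This is so, for instance, if $c_{n+1}(\xi\oplus\hat\xi)=0$ and $\dim M\leq2n+3$. Theorem \ref{theo:existence} also gives nondegenerate levels between the bundles of unitary $k$-frames in Hermitian bundles of any two ranks at least $k$.
\end{example}

For $n\geq2$ the terms of higher degree in this level cannot be removed. In general, the rationalisation of a level over $KU$ is a series $\sum_{k\geq2}W_{(k)}$ with $W_{(k)}\in H^{2k}(BG\wedge B\hat G;\Q)$, and $W_{(k)}$ accounts for the part of the flux of degree $2k-1$. The following is in the spirit of the rationality theorem of \cite{LSW}.

\begin{proposition}\label{prop:pure}
If the rationalisation of a nondegenerate level over $KU$ has exactly one nonzero component $W_{(k)}$, then $k=2$ and both groups are tori.
\end{proposition}
\begin{proof}
Suppose that $k\geq3$. Choose a homomorphism $\U(1)\to G\times\hat G$ along which $W_{(k)}$ pulls back to a nonzero multiple of $x^k\in H^{2k}(\CP^\infty;\Q)$. The level lifts to $\tau_{\geq2}\gl KU$, because $BG\wedge B\hat G$ is $3$-connected. Its pull-back lifts further to $\tau_{\geq4}\gl KU$, because the obstruction in $H^4(\CP^\infty;\Z)$ vanishes rationally.

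By the theorem of Adams and Priddy \cite{AP}, this spectrum becomes equivalent to $\tau_{\geq4}KU$ after localising at a prime $p$. So some class in the $p$-local $K$-theory of $\CP^\infty$ has as Chern character a nonzero multiple of $x^k$. Writing $t=e^x-1$, we find that a nonzero multiple of $\log(1+t)^k$ lies in $\Z_{(p)}[[t]]$. By Weierstrass preparation, such a series has finitely many zeros in the $p$-adic open unit disc. But $\log(1+t)$ vanishes whenever $1+t$ is a root of unity of $p$-power order. Hence $k=2$.

It follows that $\log\mathrm{ch}\,F_W$ lies in $H^1(G;\Q)\otimes H^1(\hat G;\Q)$. Nondegeneracy then forces the rational cohomology of each group to be generated in degree one, so both are tori.
\end{proof}

\subsection{Other groups}

\begin{example}[The group $E_8$]
Over $KU$, the group $E_8$ is T-dual to itself, to $\SU(9)$, to $\Spin(16)$ and to the torus $T^8$. The space $BE_8\wedge BE_8$ is $7$-connected. So any two $E_8$-bundles over a manifold of dimension at most seven carry twists which make them T-dual. Over Morava $E$-theory of height at least two, at $p=2$, $3$ or $5$, the group $E_8$ has no T-dual.
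\end{example}

\begin{example}[A duality in real $K$-theory]
The group $\SU(3)$ is T-dual to itself over $KO$, and the shift in degree is $\dim\SU(3)=8$. Applying Theorem \ref{theo:pairs} to the principal bundle $G_2\to S^6$, we obtain a twist $\hat H$ with
\[KO^\bullet(G_2)\cong KO^\bullet(S^6\times\SU(3);\hat H).\]
By contrast, neither $\U(1)$ nor $\SU(2)$ is T-dual to any group over $KO$.
\end{example}

\begin{example}[A bundle which cannot be traded for a flux]
Consider the principal $\SO(3)$-bundle
\[\SU(3)\to M=\SU(3)/\SO(3),\]
with classifying map $f$. Since $\SU(3)$ is $2$-connected, the inclusion $\RP^2\subset\SO(3)$ lifts along $\Omega f$. The loop map $\varphi\colon\SO(3)\to K(\Z,2)$ from the proof of Proposition \ref{prop:nogo} gives a nonzero class in $H^2(\RP^2;\mathbb F_2)$. By Lemma \ref{lem:detect} and (F1), the image of $\tilde{K(1)}_\bullet(\Omega M)$ in $K(1)_\bullet(\SO(3))$ contains an element which is not nilpotent.

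By Lemma \ref{lem:nilpotent}, this bundle is not T-dual over $KU$ to any trivial bundle with connected fiber, whatever the twists. Over $KU[\frac12]$ it is T-dual to $M\times\SO(3)$, by Lemma \ref{lem:transgressive} and Theorems \ref{theo:existence} and \ref{theo:pairs}.
\end{example}

\end{document}
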